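# Steady Density of a Tapped Facilitated Lattice Model beyond the Pair and Edwards Approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady density of the one-dimensional facilitated model of granular compaction is derived from the full tapping dynamics, with no closure or truncation. The result covers weak pulses of arbitrary shape and bounded duration, extends to second order in the pulse strength, and is proved uniformly in the size of large lattices. Neither the pair approximation nor the effective master equation gives the second-order term correctly. The first deviation of the steady state from the Edwards distribution is also obtained.

## I. INTRODUCTION

A loose pile of grains becomes denser when its container is tapped, and after many taps the density settles at a value fixed by the driving [1]. That value depends on the duration of a tap as well as on its amplitude [2]. Computing it is difficult even in simple models, because a cycle of excitation and relaxation need not satisfy detailed balance. A common substitute is the hypothesis of Edwards that blocked configurations of equal volume are equally likely [3].

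Brey, Prados and Sánchez-Rey [4] studied the problem in a chain with facilitated dynamics [5], driven by short pulses of amplitude $\epsilon$ and duration $t_0$. A pair approximation gave them the steady density of holes $h\simeq\epsilon t_0/2$. They later retained the leading transitions between blocked states and solved the resulting effective master equation [6]. Its steady state has the Edwards form, with $h=\frac12[1-(1+2\epsilon t_0)^{-1/2}]$. Departures from that form are known in related chains, from simulations [7] and from exact solutions of a single quench [8]. At constant $\epsilon$ the model is the biased annihilating branching process, whose rigorous theory [9] relies on a reversibility that tapping destroys.

Here we determine the steady density of the original dynamics. For short rectangular pulses the result is

$$h=\frac{\epsilon t_0}{2}-\Big(\frac{\epsilon}{6}+\frac{7\epsilon^2}{36}\Big)t_0^2+o(t_0^2). \tag{1}$$

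The formula for an arbitrary pulse is Eq. (28). To our knowledge, even the first term of Eq. (1) had not been established with control of the error in the thermodynamic limit.

The paper is organized as follows. The model is defined in Sec. II, and a single tap is analyzed in Sec. III. Section IV derives bounds on the state reached after many taps. It adapts the corrected front positions used by Sudbury [10], the relative entropy method of Yau [11], and standard path estimates [12]. In Sec. V the density is extracted from balance equations for the distances between holes, in the spirit of the interval method for coalescence [13]. Section VI compares the result with the earlier approximations.

## II. DESCRIPTION OF THE MODEL

On a ring of $N$ sites, let $m_i=1$ denote a hole and $m_i=0$ a particle. Site $i$ changes its state at the rate [4]

$$W_i=\tfrac12(m_{i-1}+m_{i+1})\,[\epsilon(1-m_i)+\epsilon' m_i],\qquad \epsilon'=1-\epsilon . \tag{2}$$

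A tap is the evolution from $t=0$ to $t=\infty$ with a piecewise continuous $\epsilon(t)\in[0,1]$ that vanishes for $t>T$. It ends in a *blocked* configuration, with no adjacent holes. A maximal string of holes is a *run*, and a maximal string of particles is a *gap*. The length of a gap is denoted by $n$, and a *unit gap* has $n=1$. The last hole cannot disappear, and we exclude the configuration without holes.

One tap connects any two blocked configurations with positive probability: the pulse can empty the ring, and the relaxation can fill each prescribed gap from left to right. Repeated tapping therefore leads to a unique steady distribution $\mu$, which is homogeneous and isotropic. Its density of holes is $h$.

The pulse will enter through

$$A(t)=\int_0^t\epsilon(s)\,ds,\quad u(t)=\int_0^t e^{-(t-s)}\epsilon(s)\,ds,\quad w(t)=\int_0^t e^{-2(t-s)}\epsilon(s)\,ds . \tag{3}$$

We choose the origin of time so that $A(t)>0$ for $t>0$. Let $a=A(\infty)$ be the area of the pulse, and write $\overline f=a^{-1}\int\epsilon f\,dt$. Define

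$$z=\overline u,\qquad p=\tfrac12u^2+zw,\qquad \sigma(t)=\int_0^t\Big(\frac pz-u\Big)ds . \tag{4}$$

Then

$$\dot u=\epsilon-u,\qquad \dot p=\epsilon(u+z)-2p . \tag{5}$$

It follows that $\int u\,dt=a$ and $\int p\,dt=az$, so $|\sigma|\le a$ and $\sigma(\infty)=0$.

We fix $T$ and let $a\to0$. **All estimates are uniform in the pulse and in $N\ge a^{-2}$.** The letters $c,C$ denote positive constants, and $\asymp$ denotes equality up to such constants. In particular, $z\asymp a$ and $u\asymp Ae^{-t}$.

## III. EVOLUTION DURING ONE TAP

### A. Locality

We use the standard construction by Poisson marks. Each site receives from each neighbor desorption marks at rate $\epsilon/2$ and adsorption marks at rate $\epsilon'/2$. A mark empties or fills the site if that neighbor is a hole.

Start from a blocked configuration, and call $i$ a *wall* if none of $i-1,i,i+1$ receives a desorption mark. A wall never changes, and if it is a hole its neighbors stay filled. Hence the *cells*, or maximal intervals without walls, evolve as isolated systems. A cell contains a hole at the end if and only if it did at the start. A given site lies in a cell of length $l$ with probability at most $(Ca)^{\lceil l/3\rceil}$. For the evolution up to time $t$, $a$ may be replaced by $A(t)$.

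Thus the mean $\mathcal Tf$ of a local function $f$ after one tap is again local, up to an error of any prescribed order in $a$. Such errors will be dropped. Keeping a single desorption mark gives

$$\mathcal Tf-f=a\,\mathcal Gf+O(a^2). \tag{6}$$

The generator $\mathcal G$ contains two moves, already identified in [6]:

- A hole hops at rate $1/4$ into each adjacent gap with $n\ge2$.
- The pattern $101$ becomes $100$, $010$ or $001$ at rates $1/8$, $1/4$ and $1/8$.

The holes bounding a gap are its *fronts*. Its *window* consists of the left front and a fixed large number of sites behind it. Constants may depend on the window unless stated otherwise. Let $M_r$ be the number per site of gaps with at least $r$ holes in the window, so that $M_1=h$. Let $M_{22}$ count those with a second hole both in the window and in its mirror image.

Three counting rules will be used repeatedly.

1. A local event that needs $r$ initial holes and $j$ desorptions has density $O(M_rA^j)$.
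2. If it involves adjacent holes at time $t$, there is a further factor $e^{-t}$, because the pair must survive after the pulse.
3. Raising the number of runs by $i\ge1$ takes at least $i+1$ desorptions, because a run splits only through an adsorption.

### B. Changes in the gap lengths

Let $\xi$ and $\xi'$ be the advances of the left and right fronts into a long gap, with means $v$ and $v'$. An isolated hole grows to $111$ with probability $az+O(a^3)$, and this run splits with probability $1/2$. The midpoint of the outcome has no mean displacement. Let $\chi_k$ indicate that the preceding gap has length at most $k$. With Eq. (6) we get

$$v=\tfrac12az-\tfrac14a\chi_1+O(a^3), \tag{7}$$

with an additional $O(a^2)$ if the window contains a second hole.

Consider the sums over gaps $F=\sum n^2$ and $F_k=\sum n\chi_k$. Up to negligible errors, a gap longer than a large constant becomes one gap of length $n-\xi-\xi'$, and its two sides evolve independently. All other gaps, including new ones, contribute local terms.

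Let $\lambda$ be a homogeneous and isotropic distribution of blocked configurations with hole density $h$. Write $\hat\lambda$ for the average over gaps chosen with probability proportional to their length. Expanding in $\xi$ and $\xi'$, the mean changes per site in one tap are

$$e_\lambda(F)=-4(1-h)\,\hat\lambda(v)+\lambda(H)+O(\mathcal X), \tag{8}$$

$$e_\lambda(F_k)=(1-h)\,\hat\lambda(\mathcal T\chi_k-\chi_k)+\lambda(H_k)+O(\mathcal X). \tag{9}$$

Here $H$ and $H_k$ are local functions of size $O(a)$ that vanish in the absence of holes. An isolated hole has $E\xi^2=a/2+O(a^2)$, so

$$\lambda(H)=ah+O(a^2h+aM_2).$$

The quantity $\mathcal X=a^4h+a^2M_2+aM_{22}$ bounds the cross terms $vv'$ and $v'\,\mathcal T\chi_k$.

Independence of the two sides fails for a gap covering almost the whole ring. Under $\mu$ this event is negligible by Eq. (13) below, whose derivation does not use Eqs. (8) and (9).

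### C. One tap applied to the Edwards state

The Edwards distribution $\nu$ on the infinite line has independent gaps, with density

$$\nu_n=hq(1-q)^{n-1},\qquad q=\frac h{1-h}.$$

We take $q=z+O(z^2)$, as will be justified in Sec. IV, and compute two quantities.

The first is the change $\Delta h$ in the hole density. For $m_B=\prod_{i\in B}m_i$, Eq. (2) gives

$$\frac d{dt}\langle m_B\rangle=\frac12\sum_{i\in B}\sum_{j=i\pm1}\big\langle\epsilon\, m_{(B\setminus i)\cup j}-m_{B\cup j}\big\rangle . \tag{10}$$

As in [4], put $D_r=\langle m_0\cdots m_r\rangle$, $C_{00}=\langle m_0m_2\rangle$ and $C_{01}=\langle m_0m_2m_3\rangle$. The sum $\sum_r(-1)^rD_r/r!$ is conserved when $\epsilon=0$ and equals the final hole density [4]. We differentiate it during the pulse. Correlations of four or more holes are $O(z^4)$, so

$$\Delta h=\int\epsilon\,\big[\tfrac12(D_1-C_{00})+\tfrac16(C_{01}-D_2)\big]dt+O(z^5).$$

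At lowest order, Eq. (10) gives $D_0=h(1+u)+O(z^3)$, $D_2=hp+O(z^4)$ and $C_{01}=hzu+O(z^4)$. Insert these into the exact equations

$$\dot D_1=\epsilon(D_0+C_{00})-D_1-D_2,\qquad \dot C_{00}=\epsilon\big(D_1+\langle m_0m_3\rangle\big)-D_2-C_{01}.$$

By Eq. (5), $D_1=h(u+p)+O(z^4)$ and $C_{00}=h(q+p+z\sigma)+O(z^4)$. Therefore

$$\Delta h=\tfrac12az\big[z-q-z\overline\sigma+\tfrac13(z^2-\overline p)\big]+O(z^5). \tag{11}$$

The second quantity is $\Phi=E(1-q)^\xi-1$, for a front with Edwards gaps behind it and only particles ahead. Let $G_k$ be the mean of $(1-q)^\xi$ in the free relaxation of a leading run of length $k$, and put $q'=q/(1-q)$. Conditioning on the first adsorption,

$$(k-1)G_k=(1+q'/2)\,G_{k-1}+\sum_{j=1}^{k-2}G_j,\qquad\text{so}\qquad G_k=\sum_{j=0}^{k-1}\frac{(q'/2)^j}{j!}.$$

During the pulse, only desorptions change the mean of $(1-q)^{\xi(t)}G_{k(t)}$. Let $E_1,E_{11},E_{101},\dots$ be the mean of $(1-q)^{\xi(t)}$ times the indicator that the configuration ends, at the front, in the given word. Summing over the desorptions at both ends of the leading run yields

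$$\Phi=\int\epsilon\Big[\frac{q^2(E_1-E_{11})}{4(1-q)}-\Big(\frac q2+\frac{q^2}8\Big)E_{11}+\Big(\frac q4+\frac{3q^2}8\Big)E_{101}\Big]dt+O(z^5).$$

At lowest order, $E_1=1+O(z^2)$ and $E_{1001}=z+O(z^2)$. Up to $O(z^3)$, $E_{111}=p$ and $E_{1011}=E_{1101}=zu$. With errors $O(\epsilon z^2+z^3)$, the two remaining quantities obey

$$\dot E_{11}=\epsilon\big[(1-\tfrac q2)(E_1-E_{11})+\tfrac12E_{101}\big]-\epsilon'E_{11}=\epsilon-E_{11},$$

$$\dot E_{101}=\tfrac12\epsilon(E_{1001}-3E_{101})+E_{111}+\tfrac12(E_{1011}-E_{1101})=p-\epsilon z .$$

Hence $E_{11}=u+O(z^3)$ and $E_{101}=q+z\sigma-zu+O(z^3)$, and

$$\Phi=\tfrac12az\big[q-z+\tfrac12z\overline\sigma\big]+O(z^5). \tag{12}$$

## IV. TAPPING PROCESSES

### A. Long gaps

A region without holes is frozen, so we must first exclude that such regions occupy much of the ring. We will show that

$$N^{-1}\mu\Big(\sum n^j\Big)\le C_j\,z^{1-j},\qquad j\ge2 . \tag{13}$$

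By the Cauchy–Schwarz inequality, this also gives $h\ge cz$.

According to Eq. (7), a front next to a unit gap retreats on average. We therefore construct a corrected position that always advances. Read the ring leftwards from a long gap. Let the holes be at $R-y_i$, with $0=y_0<y_1<\cdots$, and put $g_i=y_{i+1}-y_i$, the last $g_i$ being infinite. With $\alpha=\sqrt a$ and $\beta=\theta\alpha$, where $0<\theta<1$, define

$$S_\gamma=\sum_{i\ge1}e^{-\gamma y_i},\qquad V_\gamma=\sum_{i:\,g_i=2}e^{-\gamma y_i},\qquad U=\sum_{i\ge0}e^{-\beta y_i-\alpha g_i},$$

$$Q=1+S_\beta-U=\sum_{i\ge0}e^{-\beta y_i}(1-e^{-\alpha g_i}).$$

We have $S_\gamma\le(e^{2\gamma}-1)^{-1}$ and $S_\alpha\le U$. Also $Q\le1/\theta$, because $1-e^{-\alpha g}\le\theta^{-1}(1-e^{-\beta g})$ and the resulting sum telescopes.

Write $\mathcal G$ as unrestricted hopping plus a correction at each unit gap. Then, for small $\gamma$,

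$$\begin{aligned}\mathcal GR&=-\tfrac14\chi_1\ge-\tfrac14V_\alpha,\\ \mathcal GS_\gamma&\le\gamma^2S_\gamma-(\tfrac38-C\gamma)V_\gamma,\\ \mathcal GQ&\le\beta^2S_\beta-\tfrac14\alpha^2U+C_0\alpha V_\beta ,\end{aligned} \tag{14}$$

with an absolute constant $C_0$. In the second line, a unit gap removes one term of $S_\gamma$ at rate $1/2$. At the front it also shifts the other terms, which adds at most $(e^{2\gamma}-1)S_\gamma/8\le1/8$. In the third line, each term of $U$ is convex in every position, and a move at a unit gap of depth $y$ changes $Q$ by $O(\alpha e^{-\beta y})$.

Set

$$X=R-Z,\qquad Z=\tfrac34S_\alpha+K(Q+3C_0\alpha S_\beta),$$

so that $0\le Z\le C/\alpha$. Since $\frac34\cdot\frac38>\frac14$ and $S_\beta\le U+1/\theta$, Eq. (14) gives

$$\mathcal GX\ge cV_\alpha+a\big[(\tfrac14K-\tfrac34-2K\theta^2)U-2K\theta\big].$$

We next bound the remainder $\mathcal TX-X-a\mathcal GX$. A cell of length $l$ at depth $y$ changes $S_\gamma$ by at most $le^{-\gamma y}$, and $Q$ by at most $C\alpha le^{-\beta y}$. These changes are additive, except for the shift caused by the front cell and for a term of $Q$ joining two cells. Each exception needs two desorption marks. The remainders are therefore

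$$O(a^2)\ \text{ for }R,\qquad O(a^2)(1+S_\gamma)\ \text{ for }S_\gamma,\qquad O(\alpha a^2)(1+S_\beta)\ \text{ for }Q.$$

If $y_1>10$, the front hole behaves as an isolated hole to second order. Its own contribution to the remainder of $R-\frac34S_\alpha$ is then at least $\frac12az(1-\frac34)-O(a^3)$. If $y_1\le10$, then $U\ge1/2$. In either case the remainder for $X$ is at least

$$\tfrac18az-C_1a^2U-o(a^2)(1+U),$$

with $C_1$ independent of $K$ and $\theta$. Choosing $K$ large and then $\theta$ small proves the first of the bounds

$$E\,\Delta X\ge ca(z+V_\alpha),\qquad E(\Delta X)^2\le Ca(1+V_\alpha). \tag{15}$$

For the second, the front cell contributes $O(a)$. Any other cell changes $X$ by $O(\alpha l^2e^{-\beta y})$, plus $O(le^{-\alpha y})$ if its number of holes changes. The latter requires a unit gap or two marks. The mean absolute changes, and also their mean squares, thus sum to at most

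$$Ca(1+\alpha S_\beta+V_\alpha+aS_\alpha)\le Ca(1+V_\alpha)=o(1).$$

Cross terms between distinct cells are bounded by a constant times the square of this sum.

Now give each gap the corrected length $Y=n+Z+Z'$, where the prime refers to its right side. Put $x=\max(Y-1/z,0)$ and $V=V_\alpha+V_\alpha'\le C/\alpha$. The tail bound on cells allows us to assume $|\Delta Y|\le C/\alpha$ and to ignore gaps shorter than $1/(2z)$. Since $\Delta Y=-\Delta X-\Delta X'$, Taylor's formula and Eq. (15) give

$$E\,\Delta(x^{j+1})\le-ca(z+V)x^j+Ca(1+V)(x+\alpha^{-1})^{j-1}\le-c'azx^j+C'az^{1-j}.$$

There are at most $2zN$ relevant gaps, and the total mean change vanishes under $\mu$. Hence $\mu(\sum x^j)\le CNz^{1-j}$. Together with $n\le x+1/z$ and $\sum n\le N$, this proves Eq. (13).

### B. Entropy balance over a tap

Let $\mu_t$ be the distribution during a tap started from $\mu$. We compare it with the unnormalized weight

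$$\pi_t=s^{\,\text{number of unit gaps}}\prod_{\rm runs}z\,p_k,\qquad s=1+\sigma ,$$

where $k$ is the length of the run. The factors are

$$p_1=1-u-z\sigma,\qquad p_2=(1+z)u-p,\qquad p_3=p,$$

$$\dot p_4=\epsilon(p+2zu)-3p_4,\qquad p_4(0)=0,$$

$$p_k=e^{-(k-1)t}A^{\lfloor k/2\rfloor}z^{\lfloor(k-1)/2\rfloor}\qquad(k\ge5).$$

The last expression also gives the order of $p_k$ for $k\le4$. Note that $\pi_0=\pi_\infty$.

Put $f=\mu_t/\pi_t$. The entropy $\mu_t(\ln f)$ has the same limit at $t=0$ and $t=\infty$. Indeed, at fixed $N$ an unblocked configuration has $\mu_t=O(Ae^{-t})$ and $|\ln\pi_t|=O(1+t+|\ln A|)$. Differentiating the entropy and using $x\ln(y/x)\le y-x-(\sqrt y-\sqrt x)^2$, we obtain

$$\frac12\int\epsilon\,\mathcal D(t)\,dt\le\frac1N\int\mu_t(\mathcal R)\,dt,\qquad \mathcal R=\frac{L^*\pi_t-\dot\pi_t}{\pi_t}. \tag{16}$$

Here $L^*$ is the operator of the master equation, and

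$$\mathcal D(t)=\frac1N\sum\pi_t(\mathbf m)\Big[\sqrt{f(\mathbf m')}-\sqrt{f(\mathbf m)}\Big]^2,$$

the sum running over all allowed desorptions $\mathbf m\to\mathbf m'$.

Listing the flips into and out of a configuration shows that $\mathcal R$ is a sum of three kinds of terms. There is a term $b_k$ for each run, a term $b_{ij}$ for each unit gap between runs of lengths $i,j$, and a term $b'_{ij}$ for each gap of length two. With $p_0=0$,

$$p_kb_k=\epsilon\Big(p_{k-1}+zs\sum_{i+j=k-1}p_ip_j\Big)+\epsilon'p_{k+1}-\dot p_k-[\epsilon+\epsilon'(k-1)]p_k,$$

$$b_{ij}=\frac{\epsilon'p_{i+j+1}}{zs\,p_ip_j}-\frac{\epsilon'}2\Big(\frac{p_{i+1}}{p_i}+\frac{p_{j+1}}{p_j}\Big)-\frac{\epsilon\sigma}{2s}\Big(\frac{p_{i-1}}{p_i}+\frac{p_{j-1}}{p_j}\Big)-\frac{\dot\sigma}s,$$

$$b'_{ij}=\frac{\epsilon'\sigma}2\Big(\frac{p_{i+1}}{p_i}+\frac{p_{j+1}}{p_j}\Big).$$

Let $\omega=1+\epsilon/A$, so that $\int\omega u\,dt=O(z)$. The formulas imply

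$$|b_k|\le Ck\omega,\qquad |b_4|+|b_{ij}|\le Cz\omega,\qquad |b'_{ij}|\le Cz^2 .$$

The first bound also holds for $\mathcal R$ when a single run covers all but at most two sites.

To express the errors, we introduce

$$\mathcal E=z^2h+zM_2+M_3+\max_{y=2,3}|\mu(m_0m_y)-zh| .$$

The counting rules give the densities in the following table. For instance, $111$ arises from an isolated hole with probability $u^2/2$ and from $101$ with probability $w$, up to relative errors $O(z)$. The last column holds up to $O((\epsilon+u)z^3)$.

| Term | Density under $\mu_t$ | Term × leading density$/h$ |
|---|---|---|
| $b_1$ | $h+O(\mathcal E/z)$ | $\epsilon(p-zu+z\sigma)$ |
| $b_2$ | $hu+O(u\mathcal E/z)$ | $-\epsilon(p+z\sigma)$ |
| $b_3$ | $hp+O(u\mathcal E)$ | $\epsilon z(\sigma-u)+p_4$ |
| $b_{11}$ | $hz+O(\mathcal E)$ | $\epsilon(zu-p)+(2u+z)p-zu(z+u+\sigma)$ |
| $b'_{11}$ | $hz+O(\mathcal E)$ | $zu\sigma$ |
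| $b_{12}$ or $b_{21}$ | $2hzu+O(u\mathcal E)$ | $2p_4-(2u+z)p+zu^2-\epsilon z\sigma$ |

The last column sums to $-\dot p_4+zu(\epsilon-z)$. Its integral is zero, because $\int\epsilon u\,dt=az=z\int u\,dt$.

The errors in the table contribute $O(z^2\mathcal E)$ to Eq. (16), and so do all the omitted terms:

- Those with $b_4$ or another $b_{ij}$ involve at least four holes and have density $O(u\mathcal E)$.
- Those with another $b'_{ij}$ have density $O(u\mathcal E/z)$.
- A run with $k\ge5$ needs at least $\lfloor k/2\rfloor$ desorptions. The density of such runs, weighted by $k$, is $O(zu\mathcal E)$. For $k\ge10$ we use $\mathcal E\ge cz^3$.

Consequently, there is a time $t_*\le T$ with $A(t_*)\ge a/2$ at which

$$\mathcal D\equiv\mathcal D(t_*)\le Cz\,\mathcal E . \tag{17}$$

### C. Local statistics

An asterisk will denote evaluation at $t_*$. At that time every allowed desorption multiplies $\pi^*$ by a factor $\asymp z$.

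If a window contains at least two holes, one can be eliminated without moving the front. When two holes are adjacent, we fill the left one. Otherwise, we first move the second hole towards the front by alternating desorptions and adsorptions. Along this path, the end of each flip with fewer holes has weight at least $c\pi^*(\mathbf m)$, where $\mathbf m$ is the starting configuration.

Let $\mathbf m'$ be the outcome of one or several such eliminations, and let $\varrho=\pi^*(\mathbf m)/\pi^*(\mathbf m')$. The Cauchy–Schwarz inequality along the paths gives

$$\frac1N\sum_{\mathbf m,\ \rm gaps}\Big[\sqrt{\mu^*(\mathbf m)}-\sqrt{\varrho\,\mu^*(\mathbf m')}\Big]^2\le J\,\mathcal D, \tag{18}$$

where $J$ depends only on the window. Suppose the sum is restricted to windows with exactly two holes, a distance $y$ apart. The paths then have fewer than $2y$ flips, and each flip is used a bounded number of times. In that case $J\le Cy$, with $C$ independent of $y$ and of the window.

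Equation (18) implies $M_r^*\le CzM_{r-1}^*+C\mathcal D$, and likewise $M_{22}^*\le CzM_2^*+C\mathcal D$. A window consists entirely of walls with probability $1-O(a)$. Therefore

$$M_r\le C(z^{r-1}h+\mathcal D),\qquad M_{22}\le C(z^2h+\mathcal D). \tag{19}$$

Let $B\ni0$ be a set of $r$ nonadjacent depths, away from the far end of the window. Let $P[B]$ be the density of gaps whose window has holes exactly at $B$, and write $P[0]$ when the front is alone. Eliminating all holes but the front gives $\varrho=z^{r-1}(1+O(z))$. Since $|x-y|\le(\sqrt x-\sqrt y)^2+2\sqrt y\,|\sqrt x-\sqrt y|$, Eq. (18) yields

$$\big|P^*[B]-\varrho P^*[0]\big|\le J\mathcal D+C\sqrt{J\varrho h\mathcal D}.$$

The counting rules bound $|P^*[B]-P[B]|$ by $C\sum_{i\le r}z^{r+1-i}M_i$. Taking $r=2$, we find $\mathcal E\le C(z^2h+\mathcal D+\sqrt{zh\mathcal D})$. Substitution in Eq. (17) gives $\mathcal D\le Cz^3h$.

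In particular $M_2\le Czh$. Since $e_\mu(F)=0$ and $v\le Ca^2$, Eq. (8) now shows that $h\le Cz$. We have obtained

$$\mathcal D,\ M_4=O(z^4),\qquad M_{22}=O(z^3),\qquad \mu(m_B)=z^{r-1}h\,(1+o(1))\quad(r=2,3). \tag{20}$$

We repeat the argument with each gap weighted by $n/(1-h)$, marking the weighted quantities with a hat. The eliminations do not change $n$. By locality, Eq. (13) also holds at $t_*$, so gaps with $n>z^{-3/2}$ are negligible. Using the second moment in Eq. (13) for the cross term, we get

$$\hat M_r^*\le Cz\hat M_{r-1}^*+Cz^{5/2},\qquad \big|\hat P^*[B]-\varrho\hat P^*[0]\big|\le CJz^{5/2}+C\sqrt{J\varrho z^3}. \tag{21}$$

The counting rules give $\hat P^*[B]-\hat P[B]=O(z^r)$ for $r\le3$. Thus $\hat\mu(m_B)=z^{r-1}(1+o(1))$ for $r=2,3$, and $\hat M_4=o(z^2)$.

For $r=1,2$ the leading constant in this $O(z^r)$ is independent of $B$ and of the window. The reason is that only a fixed number of histories contribute at that order: one mark next to one of $r$ initial holes or, for $r=2$, two marks next to a single hole. Therefore

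$$\big|\hat P[\{0,y\}]-z\hat P[0]\big|\le C\sqrt y\,z^2+o(z^2), \tag{22}$$

with $C$ independent of $y$.

Finally, Eq. (22) gives $\hat\mu(\chi_1)=z+O(z^2)$, and Eq. (7) then gives $\hat\mu(v)=az/4+O(z^3)$. Equation (8) becomes $0=a(h-z)+O(z^3)$. Hence $h=z+O(z^2)$, as was assumed in Sec. III C.

## V. STEADY STATES

Let $\nu$ be the Edwards distribution with exactly the same hole density as $\mu$. For a fixed set $B$ of $r$ sites, the results of Sec. IV give

$$(\mu-\nu)(m_B)=\begin{cases}0,&r=1,\\ o(z^2),&r=2,\\ o(z^3),&r\ge3,\end{cases}\qquad(\hat\mu-\hat\nu)(m_B)=\begin{cases}0,&r=1,\\ o(z),&r=2,\\ o(z^2),&r\ge3.\end{cases} \tag{23}$$

In the second formula $B$ includes the front. Let $d_k$ be the difference between the probabilities, under $\hat\mu$ and $\hat\nu$, that the preceding gap has length $k$. For $\nu$ the ratio $\hat P[\{0,y\}]/\hat P[0]$ equals $q/(1-q)^2=z+O(z^2)$. Equations (22) and (23) then imply

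$$|d_k|\le C\sqrt k\,z^2+o(z^2), \tag{24}$$

with $C$ independent of $k$. We will see that a wrong value of $h$ would make $d_k$ grow linearly in $k$.

Subtract the versions of Eqs. (8) and (9) for $\mu$ and for $\nu$. By Eq. (23), the local terms and all $O(a^2)$ parts of the weighted terms cancel up to $o(z^3)$. Also $\mathcal X=O(z^4)$. Away from a third hole, $\mathcal G$ changes a gap length by $\pm1$ at rate $1/2$ each, and destroys a unit gap at rate $1/2$. Since $e_\mu=0$, we are left with

$$-e_\nu(F)=a\,d_1+o(z^3),\qquad -e_\nu(F_k)=\tfrac12a\,(d_{k+1}-d_k-d_1)+o(z^3). \tag{25}$$

To evaluate the left-hand sides, let $e_n(\phi)$ be the change, in one tap from $\nu$, of the density of gaps of length $n$ counted with weight $\phi=1$ or $\phi=\chi_k$.

A long gap of final length $n$ had initial length $n+\xi+\xi'$. The gaps of $\nu$ are independent, and $\nu_{n+j}=(1-q)^j\nu_n$. For $n$ above a fixed threshold $L_\phi$ we therefore have

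$$e_n(\phi)=\nu_n\Theta_\phi,\qquad \Theta_1=(1+\Phi)^2-1,$$

with $\Theta_\phi$ independent of $n$. The errors remain negligible after summation against $n^2$.

For $n\le L_\phi$, stationarity of $\mu$ gives $e_n(\phi)=(\nu-\mu)(\mathcal Tf-f)$ with a local indicator $f$. When $\mathcal Tf-f$ is expanded in the monomials $m_B$, all coefficients are $O(a)$, so Eq. (23) gives $e_n(1)=o(z^3)$. For $\phi=\chi_k$ the indicator requires three holes, and the coefficients with $r\le2$ are $O(a^2)$. Hence $e_n(\chi_k)=o(z^4)$.

By Eqs. (11) and (12), $\Delta h$ and $\Phi$ are $O(z^4)$. The sum $\sum_ne_n(\chi_k)$ is the change in the density of gaps of length at most $k$. For fixed $k\ge L_1$ it equals $\Delta h-\sum_{n>k}e_n(1)=\Delta h+O(z^5)$. It follows that $\Theta_{\chi_k}=\Delta h/z+o(z^3)$. Since $\sum n\nu_n\sim1$ and $\sum n^2\nu_n\sim2/z$, we arrive at

$$e_\nu(F)=\frac{4\Phi}z+o(z^3),\qquad e_\nu(F_k)=\frac{\Delta h}z+o(z^3). \tag{26}$$

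Eliminating $d_1$ from Eq. (25) now gives, for every fixed $k\ge L_1$,

$$\tfrac12az\,(d_{k+1}-d_k)=-(\Delta h+2\Phi)+o(z^4).$$

Sum over $k_0\le k<2k_0$ and use Eq. (24). This shows that $\limsup_{a\to0}z^{-4}|\Delta h+2\Phi|\le C/\sqrt{k_0}$. As $k_0$ is arbitrary,

$$\Delta h+2\Phi=o(z^4). \tag{27}$$

When Eqs. (11) and (12) are inserted, the terms in $\overline\sigma$ cancel, leaving $q=z+\frac13(\overline p-z^2)+o(z^2)$. With $h=q/(1+q)$ we reach the main result. For every fixed $T$, uniformly in the pulse and in $N\ge a^{-2}$, the steady density of holes as $a\to0$ is

$$\boxed{\,h=\overline u-\frac43\,\overline u^{\,2}+\frac16\,\overline{u^2}+\frac13\,\overline u\,\overline w+o(a^2).\,} \tag{28}$$

For a rectangular pulse, put $\kappa_j=1-(1-e^{-jt_0})/(jt_0)$. Then $\overline u=\epsilon\kappa_1$, $\overline w=\epsilon\kappa_2/2$ and $\overline{u^2}=\epsilon^2(2\kappa_1-\kappa_2)$, so that

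$$h=\epsilon\kappa_1+\frac{\epsilon^2}6\big(2\kappa_1-\kappa_2+\kappa_1\kappa_2-8\kappa_1^2\big)+o(\epsilon^2t_0^2). \tag{29}$$

Expansion in $t_0$ gives Eq. (1).

The same calculation tests the Edwards hypothesis, which predicts that a fraction $q$ of the gaps have unit length. Let $f_1=\mu(m_0m_2)/h$ be the true fraction. Equations (6) and (23) give

$$-\Delta h=(\mu-\nu)(\mathcal Tm_0-m_0)=-\tfrac12ah\,(f_1-q)+o(z^4).$$

Using Eq. (11) and the value of $q$ just found,

$$f_1-\frac h{1-h}=-\frac23(\overline p-z^2)-z\overline\sigma+o(z^2). \tag{30}$$

For short pulses $\overline p/z^2\to5/3$ and $\overline\sigma/z\to0$. Unit gaps are then rarer than in the Edwards state of the same density, by the factor $1-\frac49h+o(h)$.

## VI. FINAL REMARKS

The leading term of Eq. (28) can be written as

$$\overline u=\frac1{2a}\iint\epsilon(s)\,\epsilon(t)\,e^{-|t-s|}\,ds\,dt\le\frac a2 .$$

The area of the pulse sets the time scale of compaction [4], but it determines the leading steady density only when the pulse is short. Spreading the same area over a longer time produces a denser packing.

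To compare with the pair approximation, put $y=D_1/D_0$ and $\gamma=D_0(1-y)^2/(1-D_0)$. The closed equations of [4] become

$$\dot y=\epsilon(1-y+y^2+\gamma)-y,\qquad \frac d{dt}(\ln D_0-y)=\epsilon(y-y^2-\gamma).$$

Requiring the last expression to integrate to zero carries that approximation one order further. The three results for short rectangular pulses are:

| Treatment | Coefficient of $t_0^2$ in $h$ |
|---|---|
| Effective master equation [6] | $-3\epsilon^2/4$ |
| Pair approximation | $-\epsilon/6-\epsilon^2/4$ |
| Full dynamics, Eq. (1) | $-\epsilon/6-7\epsilon^2/36$ |

Long pulses provide an independent check. As $t_0\to\infty$, the explicit terms of Eq. (29) tend to $\epsilon-\epsilon^2$. This agrees with the exact density $\epsilon e^{-\epsilon}$ after a quench from equilibrium [4], although our error bounds are not claimed to be uniform in that limit.

The derivation concerns the steady state, with the limit of many taps taken before that of large $N$. It does not determine the relaxation law, and the extension to higher dimensions remains open.

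## References

[1] J. B. Knight *et al.*, Phys. Rev. E **51**, 3957 (1995); E. R. Nowak *et al.*, Phys. Rev. E **57**, 1971 (1998).

[2] J. A. Dijksman and M. van Hecke, EPL **88**, 44001 (2009).

[3] S. F. Edwards and R. B. S. Oakeshott, Physica A **157**, 1080 (1989).

[4] J. J. Brey, A. Prados and B. Sánchez-Rey, Phys. Rev. E **60**, 5685 (1999).

[5] G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. **53**, 1244 (1984).

[6] J. J. Brey, A. Prados and B. Sánchez-Rey, Physica A **275**, 310 (2000); summarized in J. J. Brey and A. Prados, arXiv:cond-mat/0108513, Sec. 4.

[7] J. Berg, S. Franz and M. Sellitto, Eur. Phys. J. B **26**, 349 (2002); A. Lefèvre, arXiv:cond-mat/0202376.

[8] G. De Smedt, C. Godrèche and J. M. Luck, Eur. Phys. J. B **27**, 363 (2002).

[9] C. Neuhauser and A. Sudbury, Adv. Appl. Probab. **25**, 24 (1993); F. Martinelli, A. Shapira and C. Toninelli, arXiv:2510.20461.

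[10] A. Sudbury, Adv. Appl. Probab. **31**, 839 (1999).

[11] H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).

[12] P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).

[13] D. ben-Avraham, M. A. Burschka and C. R. Doering, J. Stat. Phys. **60**, 695 (1990).
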